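\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\title{\bf GLOBAL EXISTENCE FOR THE YANG-MILLS-HIGGS EQUATIONS IN DOMAINS OF ARBITRARY SHAPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Without a boundary, the Yang-Mills-Higgs equations in 3+1 dimensions are known to have global solutions for large data. We prove this, under the bag boundary conditions, on every compact 3-manifold with smooth boundary and outside every smooth obstacle. The main tool is a multiplier written in coordinates adapted to the boundary, whose errors are absorbed by a Gronwall argument. We also describe where the energy of a Yang-Mills field goes in an exterior domain.
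\end{abstract}

\maketitle

\section{Introduction}

We study the Yang-Mills-Higgs equations on $\R\times M$. Here $M$ is either a compact Riemannian 3-manifold with smooth boundary, such as a bounded domain, or the closed exterior of a smooth compact obstacle in $\R^3$. Let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\g$, and let $W$ be a finite dimensional orthogonal representation of $G$, possibly $\{0\}$. The unknowns are a $\g$-valued 1-form $A$ and a $W$-valued function $\phi$. Put $d_A=d+A\wedge$ and
$$E=\partial_tA,\qquad B=B_A=dA+\tfrac12[A\wedge A],\qquad \pi=\partial_t\phi,\qquad \psi=d_A\phi .$$
In the temporal gauge the problem is
\begin{equation}\label{ymh}
\begin{aligned}
&\partial_tE+d_A^*B=-J(\phi,\psi),\qquad d_A^*E=J(\phi,\pi),\\
&\partial_t\pi+d_A^*\psi=-V'(\phi),\\
&\iota_nE=0,\quad \iota_nB=0\quad\text{on }\R\times\partial M,
\end{aligned}
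\end{equation}
together with either the Neumann condition $\iota_n\psi=0$ or the Dirichlet condition $\phi=0$. The vector $n$ is normal to $\partial M$, the current is defined by $\la J(\phi,w),\zeta\ra=\la w,\zeta\phi\ra$ for $\zeta\in\g$, and
$$V(\phi)=\tfrac14c_4|\phi|^4+\tfrac12c_2|\phi|^2,\qquad c_4\ge0,\quad c_2\in\R .$$
The conditions on $E$ and $B$ are those of the bag model \cite{Bag}, and they are the natural boundary conditions of the action. With $U=E+B+\pi+\psi$, the conserved energy is
$$\En=\int_M\tfrac12|U|^2+V(\phi).$$

In Minkowski space, the local theory goes back to Segal \cite{Se} and Ginibre and Velo \cite{GV}. Global existence for large data is the theorem of Eardley and Moncrief \cite{EM}. Klainerman and Machedon \cite{KM94,KM95} reached the energy space for the Maxwell-Klein-Gordon and Yang-Mills equations, and Oh \cite{Oh} gave another proof for the latter. Chru\'sciel and Shatah \cite{CS} treated Yang-Mills fields on globally hyperbolic spacetimes without boundary; see also \cite{KR}.

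With a boundary, the closest results are those of \'Sniatycki and Schwarz \cite{SS94,SS95}, who solved the equations in a bag locally in time. To our knowledge, global existence for large data has remained open. The proofs listed above use either a representation formula on light cones or sharp space-time estimates for free waves. Near a boundary, multiply reflected rays form caustics in arbitrarily short times \cite{ILP}, and some of the Euclidean Strichartz estimates are false \cite{Iv}. For a scalar field the remaining estimates suffice, even at the critical power \cite{BLP,BP,BSS}. A gauge field, however, enters the equations as the coefficient of a derivative.

We use the method of multipliers instead. Our argument resembles a scheme that Abou Shakra \cite{AS} applied to the decay of the quintic wave equation outside some non star-shaped obstacles. One takes a multiplier that gives an exact identity in flat space and rewrites it in normal coordinates to a surface, so that the boundary term is harmless. The identity then acquires volume terms, which a Gronwall argument absorbs.

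For global existence our multiplier is not that of Morawetz. It is quadratic in the solution, and is a normal form in the sense of Shatah \cite{Sh}, used at the level of the energy as in \cite{HITW}. Let $X$ be the $L^2$ norm of the first derivatives of $U$. Sobolev's inequality only gives $X'\lesssim X^{3/2}$, but the cubic term responsible for this has the null structure of \cite{KM94}. In flat space the multiplier removes it up to a logarithm. On cubes of size $X^{-1/2}$, a scale familiar from \cite{BGT}, the errors due to the geometry are no larger than those due to the nonlinearity. In effect we obtain $X'\lesssim X(\ln X)^{1/2}$, and conclude as in \cite{BG}.

Let $\dot H^1=\{A\in L^6:\nabla A\in L^2\}$. We call the data \emph{admissible} if $A\in\dot H^1$, $\phi\in H^1$, $U\in H^1$, and the constraint $d_A^*E=J(\phi,\pi)$ and the boundary conditions hold. In the Dirichlet case this includes the vanishing on $\partial M$ of $\pi$ and of the tangential part of $\psi$. A \emph{strong solution} is a solution with admissible values such that $(A,\phi)\in C^1_t(\dot H^1\times H^1)$ and $U\in C_tH^1$. We write $\nabla^A$ for the covariant derivative and $\|\cdot\|$ for the $L^2$ norm.

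We prove two theorems.

\begin{theorem}\label{main}
For all admissible data, \eqref{ymh} has a unique strong solution on $\R\times M$. If $W=\{0\}$, or $c_2>0$, or $M$ is compact and $c_4>0$, then
$$\|\nabla^AU(t)\|\le e^{C(1+t^2)},$$
where $C$ depends on the data.
\end{theorem}

\begin{rem}
No convexity or non-trapping condition is imposed. The admissible data include all compatible data in $H^2\times H^1$, which is the regularity of \cite{EM}. The case $G=U(1)$, $W=\mathbb C$ is the Maxwell-Klein-Gordon system.
\end{rem}

\begin{rem}
We do not treat data that have only finite energy. Nor do we treat the perfect conductor conditions, for which the reflection of Section 4 does not respect the nonlinearity.
\end{rem}

Without obstacle, Glassey and Strauss \cite{GS} showed that the energy of a Yang-Mills field leaves every cone $|x|<\theta t$, $\theta<1$. An obstacle can retain energy, but only nearby.

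\begin{theorem}\label{asym}
Let $W=\{0\}$, let $M$ be the exterior of an obstacle contained in $\{|x|\le R_0\}$, and put $e=\frac12|U|^2$. There is an absolute constant $C$ such that every strong solution satisfies, for $0<\theta<1$ and $R\ge4R_0$,
$$\limsup_{t\to\infty}\int_{R<|x|<\theta t}e(t,x)\,dx\le C\,\frac{R_0}R\,\En .$$
Moreover, $\int_{|x|<\theta t}e\,dx$ has a limit as $t\to\infty$ which is independent of $\theta$.
\end{theorem}

\begin{rem}
The bound is sharp. The $SU(2)$ monopole of Wu and Yang \cite{WY} has a radial magnetic field of size $|x|^{-2}$. It is a static strong solution outside the ball of radius $R_0$, and its energy in $|x|>R$ equals $\En R_0/R$.
\end{rem}

\section{The geometry of the domain}

\subsection{The first order system}
We regard $U$ as a form of mixed degree with values in $\g\oplus W$. Let $\Hs$ be the space of such forms in $H^1$ whose $\g$-valued part has no normal component on $\partial M$, and whose $W$-valued part has no normal component (Neumann case) or no tangential component (Dirichlet case). We recall Gaffney's theorem \cite{Schw}, \cite[Section 5.9]{Ta}; the exterior case follows by a cut-off.

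\begin{lemma}\label{gaffney}
The operator $\D=d-d^*$ with domain $\Hs$ is skew-adjoint in $L^2$, and $\|u\|_{H^1}\lesssim\|\D u\|+\|u\|$ for $u\in\Hs$.
\end{lemma}

Integration by parts and density give, for $A\in\dot H^1$ and $u,u'\in\Hs$,
\begin{equation}\label{dd}
\la d_Au,u'\ra=\la u,d_A^*u'\ra,\qquad \la d_Au,d_A^*u'\ra=\la B_A\wedge u,u'\ra .
\end{equation}

As in Picard's extension of Maxwell's equations \cite{Pi}, we complete $U$ by $\g$-valued forms $b_0,b_3$ and $W$-valued forms $w_2,w_3$, of the indicated degrees. Consider the system
\begin{equation}\label{comp}
\begin{aligned}
\partial_tb_0&=-d_A^*E+J(\phi,\pi), &\partial_t\pi&=-d_A^*\psi-b_0\phi-V'(\phi),\\
\partial_tE&=d_Ab_0-d_A^*B-J(\phi,\psi), &\partial_t\psi&=d_A\pi-d_A^*w_2+E\phi,\\
\partial_tB&=d_AE-d_A^*b_3+J(\phi,w_2),\quad &\partial_tw_2&=d_A\psi-d_A^*w_3-B\phi,\\
\partial_tb_3&=d_AB-J(\phi,w_3), &\partial_tw_3&=d_Aw_2+b_3\phi .
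\end{aligned}
\end{equation}
A strong solution of \eqref{ymh} satisfies it with $b_0=b_3=w_2=w_3=0$. Setting $a=(A,\phi)$ and $v=(E,\pi)$, we can write the equations as
\begin{equation}\label{sys}
\partial_tU=\D U+P(a)U-V'(\phi),\qquad \partial_ta=v .
\end{equation}
The matrix $P(a)$ is linear in $a$ and skew-symmetric at each point.

\subsection{Local gauges}
Fix compact smooth subdomains $M_j\subset M$ with bounded overlap, and smooth cut-offs $\eta_j$ on $M$ supported in $M_j$, with uniformly bounded derivatives. We require every set of diameter at most some $\ell_0>0$ to lie in one of the sets $\{\eta_j=1\}$. If $M$ is compact we take $M_1=M$ and $\eta_1=1$. Otherwise we take one large piece around the obstacle and Euclidean balls of a fixed radius.

\begin{lemma}\label{uhl}
If $A\in H^1(M_j)$ and $\|B_A\|_{L^2(M_j)}\le N$, then after an $H^2$ gauge transformation on $M_j$ we have $\|A\|_{H^1(M_j)}\le C(N)$.
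\end{lemma}

\begin{proof}
By Uhlenbeck's theorem \cite{Uh}, \cite[Theorem A]{We}, a sequence of $H^1$ connections on a compact 3-manifold with boundary, with curvatures bounded in $L^2$, has a subsequence that converges weakly in $H^1$ after $H^2$ gauge transformations. The lemma follows by contradiction. The constant is uniform since there are at most two shapes $M_j$.
\end{proof}

Time independent $H^2$ gauge transformations preserve the equations, the boundary conditions and the regularity of strong solutions.

\subsection{The normal coordinate system}\label{normal}
Let $0<\ell\le\ell_0$, with $\ell_0$ small. Choose smooth functions $0\le\chi_k\le1$ with
$$\sum_k\chi_k^3=1,\qquad |\nabla\chi_k|\lesssim\ell^{-1},$$
whose supports $Q_k$ have bounded overlap and diameter at most $\ell$. On $Q_k$ we use coordinates in which
\begin{equation}\label{metric}
g_{ij}=\delta_{ij}+O(\ell),\qquad \partial g_{ij}=O(1).
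\end{equation}
If $Q_k$ meets $\partial M$, we take $x_3$ to be the distance to $\partial M$, and $x_1,x_2$ to be constant along the normals. Then $g_{i3}=\delta_{i3}$, and the normal components of a form are those containing $dx_3$.

For $U\in\Hs$ we read $\chi_kU$ in these coordinates and extend it to a form $u_k$ on $\R^3$. If $Q_k$ does not meet $\partial M$, we extend by zero. Otherwise we use the reflection $\varrho:x_3\mapsto-x_3$, as in \cite{BSS}. We require $\varrho^*u_k=u_k$, except that in the Dirichlet case the $W$-valued part changes sign under $\varrho^*$. The components extended oddly are exactly those that vanish on $\partial M$, so $u_k\in H^1(\R^3)$. The Euclidean operator $\D_0=d-d^*$ commutes with $\varrho^*$. Hence $\D_0u_k$ is the corresponding extension of $\D_0(\chi_kU)$.

\section{Proof of the global existence (Theorem \ref{main})}

By time reversal we consider only $t\ge0$. Put
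$$X(t)=\big(9+\|\partial_tU(t)\|^2\big)^{1/2}.$$
The theorem follows from two propositions, proved in Sections 4 and 5.

\begin{proposition}\label{growth}
Let a strong solution on $[0,T)$ satisfy $\|U\|+\|\phi\|\le N$. There are $0<c<1$ and $C>0$, depending on $N$ but not otherwise on the solution or on $T$, with the following properties. First,
\begin{equation}\label{ell}
\|\nabla^AU(t)\|\le CX(t).
\end{equation}
Second, if $X_0=X(t_0)$ and $t_0\le t_1<T$ with $t_1-t_0\le cX_0^{-1/2}$, then
\begin{equation}\label{step}
X(t_1)^2\le X_0^2+CX_0^{3/2}(\ln X_0)^{1/2}.
\end{equation}
\end{proposition}

\begin{proposition}\label{local}
Admissible data launch a strong solution on an interval whose length is bounded below in terms of $\|A\|_{\dot H^1}+\|\phi\|_{H^1}+\|U\|_{H^1}$. Strong solutions are unique, conserve $\En$, and satisfy
\begin{equation}\label{dt}
\frac12\frac d{dt}\|\partial_tU\|^2=\la P(v)U,\partial_tU\ra-\la V''(\phi)\pi,\partial_t\pi\ra .
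\end{equation}
\end{proposition}

Consider a strong solution on $[0,T)$ with $T<\infty$. We have $\|U\|^2\le2\En+|c_2|\|\phi\|^2$ and $\partial_t\phi=\pi$, so $\|U\|+\|\phi\|$ is bounded by some $N$. In the three cases listed in the theorem, conservation of energy gives a value of $N$ independent of $T$.

Define $t_0=0$, $X_k=X(t_k)$ and $t_{k+1}=t_k+cX_k^{-1/2}$, as long as $t_k<T$. For $t_k\le t\le t_{k+1}$ with $t<T$, \eqref{step} gives
$$\ln X(t)\le\ln X_k+2C_1(t_{k+1}-t_k)(\ln X_k)^{1/2},$$
with $C_1=C/(4c)$. Therefore
$$\sqrt{\ln X(t)}\le\sqrt{\ln X_k}+C_1(t_{k+1}-t_k).$$
Summing, and using $t_{k+1}-t_k\le1$, we obtain
\begin{equation}\label{gron}
\sqrt{\ln X(t)}\le\sqrt{\ln X(0)}+C_1(t+1)
\end{equation}
on the intervals constructed. Their lengths are then bounded below, so finitely many of them cover $[0,T)$.

By \eqref{ell} and the inequality $|\nabla|U||\le|\nabla^AU|$, the norm $\|U\|_{L^6}$ is bounded on $[0,T)$. Since $\partial_ta=v$, so is $\|a\|_{L^6}$. Consequently $\|\nabla U\|\lesssim\|\nabla^AU\|+\|A\|_{L^6}\|U\|_{L^3}$ is bounded. Integrating in time once more bounds $a$ in $\dot H^1\times H^1$. By Proposition \ref{local} the solution extends beyond $T$. The growth bound follows from \eqref{ell} and \eqref{gron}, and Theorem \ref{main} is proved.

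\section{Proof of the growth inequality (Proposition \ref{growth})}

In this section constants may depend on $N$.

\subsection{Bounds on one time step}
Since $|\nabla|\phi||\le|\psi|$, we have $\|\phi\|_{L^6}+\|V'(\phi)\|\lesssim1$. At a given time, take on $M_j$ the gauge of Lemma \ref{uhl}. Lemma \ref{gaffney} and \eqref{sys} give
$$\|\eta_jU\|_{H^1}\lesssim\|\eta_j\partial_tU\|+\|\eta_jV'(\phi)\|+\|U\|_{L^2(M_j)}+\|\eta_jU\|_{L^3}.$$
The last term is absorbed by interpolation between $L^2$ and $H^1$. The resulting bound also controls $\|\eta_j\nabla^AU\|$, which is gauge invariant. Summing the squares proves \eqref{ell}. Sobolev's inequality for $|U|$ now gives
\begin{equation}\label{sob}
\|U\|_{L^p}\lesssim X^{\frac32-\frac3p}\quad(2\le p\le6),\qquad \sum_j\|U\|_{L^3(M_j)}^2\lesssim X .
\end{equation}

By \eqref{dt} and \eqref{sob},
$$|(X^2)'|\lesssim\|U\|_{L^4}^2X+\big(1+\|\phi\|_{L^6}^2\|U\|_{L^6}\big)X\lesssim X^{5/2}.$$
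Put $\ell=cX_0^{-1/2}$. If $c$ is small, then $\ell\le\ell_0$ and $X\le2X_0$ on $[t_0,t_1]$.

On each $M_j$ we now fix the gauge given by Lemma \ref{uhl} at time $t_0$. We claim that
\begin{equation}\label{A6}
\|\eta_jA(t)\|_{L^6}\lesssim1\qquad(t_0\le t\le t_1).
\end{equation}
Let $\tilde A=A(t)-A(t_0)=\int_{t_0}^tE$ and $S=\sup_{[t_0,t_1]}\|\eta_j\tilde A\|_{H^1}$. Then $\eta_j\tilde A\in\Hs$. With constants independent of $c$, we have $\|\tilde A\|\lesssim1$ and
$$\|\tilde A\|_{L^3}\le\int_{t_0}^{t_1}\|U\|_{L^3}\,dt\lesssim\ell X_0^{1/2}=c .$$
The definition of $B$ and the constraint give
$$d\tilde A=B(t)-B(t_0)-[A(t_0)\wedge\tilde A]-\tfrac12[\tilde A\wedge\tilde A],\qquad |d^*\tilde A|\lesssim\int_{t_0}^t(|A|+|\phi|)|U|\,dt'.$$
Multiply by $\eta_j$ and estimate each product in $L^6\times L^3$, putting $\eta_j$ on the $L^6$ factor. Lemma \ref{gaffney} yields $S\lesssim1+cS$. For small $c$ this proves \eqref{A6}. From now on $c$ is fixed.

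\subsection{The energy identity}
The terms of \eqref{dt} can be read from \eqref{comp}:
$$\la P(v)U,\partial_tU\ra=\la[E\wedge E],\partial_tB\ra-\la[E\wedge\partial_tE],B\ra+2\la E\pi,\partial_t\psi\ra-\la\partial_t(E\pi),\psi\ra .$$
Let $\Theta=\frac12\la[E\wedge E],B\ra+\la E\pi,\psi\ra$. Adding $\Theta'$ to the right side gives
$$\tfrac32\la[E\wedge E],\partial_tB\ra+3\la E\pi,\partial_t\psi\ra .$$
Since $\partial_tB=d_AE$ and $\partial_t\psi=d_A\pi+E\phi$, we obtain
\begin{equation}\label{ident}
\frac d{dt}\Big(\frac{X^2}2+\Theta\Big)=3I+3\la E\pi,E\phi\ra-\la V''(\phi)\pi,\partial_t\pi\ra,
\end{equation}
where
$$I=\int_M\la[E^i,E^j],\nabla^A_iE_j\ra+\la E^i\pi,\nabla_i^A\pi\ra=\int_M\la E^iv,\nabla^A_iv\ra .$$
By \eqref{sob}, $|\Theta|\lesssim\|U\|_{L^3}^3\lesssim X^{3/2}$. The last two terms of \eqref{ident} are $O(X^2)$, because $\|\phi\|_{L^6}\|U\|_{L^{18/5}}^3\lesssim X^2$. As $\ell X_0^2\lesssim X_0^{3/2}$, it remains to prove
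\begin{equation}\label{goal}
\Big|\int_{t_0}^{t_1}I\,dt\Big|\lesssim X_0^{3/2}(\ln X_0)^{1/2}.
\end{equation}

\subsection{The multiplier in flat space}
For a form $u$ on $\R^3$ with components $E$ and $v=(E,\pi)$ as above, put
$$I_0(u)=\int_{\R^3}\sum_i\la E_iv,\partial_iv\ra\,dx,\qquad \Gamma(u)=\|u\|^{1/2}\|\nabla u\|^{3/2}.$$

\begin{lemma}\label{flat}
Let $u\in C([t_0,t_1];H^1(\R^3))\cap C^1([t_0,t_1];L^2)$ have component $b_0=0$, and let $f=\partial_tu-\D_0u$. For $0<\alpha\le\frac12$,
\begin{align*}
\Big|\int_{t_0}^{t_1}I_0(u)\,dt\Big|\lesssim{}&\alpha\int_{t_0}^{t_1}\|\nabla u\|\,\Gamma(u)\,dt\\
&+|\ln\alpha|^{1/2}\Big(\sum_{i=0,1}\|u(t_i)\|\,\Gamma(u(t_i))+\int_{t_0}^{t_1}\|f\|\,\Gamma(u)\,dt\Big).
\end{align*}
\end{lemma}

\begin{proof}
The form $I_0$ is a finite combination of integrals $\int(Y\cdot\nabla y)y'\,dx$. Here the vector field $Y$ is a component of $E$ in a basis of $\g$, and $y,y'$ are scalar components of $u$. Since $b_0=0$, the equation gives $\|\dv Y\|\le\|f\|$. So the gradient part of $Y$ has $L^6$ norm $O(\|f\|)$, and contributes $O(\|f\|\,\|\nabla u\|\,\|u\|_{L^3})=O(\|f\|\Gamma(u))$. We may thus replace $Y$ by its divergence free part.

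The symbol of $\D_0$ is skew-Hermitian with eigenvalues $\pm i|\xi|$. Split $\hat u$ by the two orthogonal eigenprojections. We are left with finitely many integrals
$$\int_{\xi_1+\xi_2+\xi_3=0}p(\xi_1,\xi_2)\,z_1(t,\xi_1)\,z_2(t,\xi_2)\,z_3(t,\xi_3),$$
where
$$|z_j|\le|\hat u|,\qquad |(\partial_t-i\epsilon_j|\xi|)z_j|\le|\hat f|,\qquad \epsilon_j=\pm1,\qquad |p|\lesssim\frac{|\xi_1\times\xi_2|}{|\xi_1|}.$$
The bound on $p$ holds because the Fourier transform of $Y$ is orthogonal to $\xi_1$.

Let $\mu\le\nu\le\lambda$ be the side lengths of the triangle $\xi_1,\xi_2,\xi_3$. Let $\sigma$ be the sine of the angle between its shortest and longest sides. Then $|\xi_1\times\xi_2|=\mu\lambda\sigma$, and Heron's formula reads
$$(\lambda+\nu+\mu)(\lambda+\nu-\mu)(\lambda-\nu+\mu)(\nu+\mu-\lambda)=4\mu^2\lambda^2\sigma^2 .$$
The first three factors are at most $3\lambda$, $2\lambda$ and $2\mu$, and the fourth is the smallest. Up to sign, $\Phi=\sum_j\epsilon_j|\xi_j|$ is one of the four factors. Hence
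\begin{equation}\label{symb}
|p|\lesssim\lambda\sigma,\qquad |\Phi|\ge\tfrac13\mu\sigma^2 .
\end{equation}

Let $\tilde u$ be the inverse Fourier transform of $|\hat u|$. The region $\sigma\le\alpha$ contributes at most a constant times $\alpha\|\nabla u\|\,\|\tilde u\|_{L^4}^2\lesssim\alpha\|\nabla u\|\Gamma(u)$ at each time.

In the region $\sigma>\alpha$ we multiply the identity
$$i\Phi z_1z_2z_3=\partial_t(z_1z_2z_3)-\sum_j\big((\partial_t-i\epsilon_j|\xi_j|)z_j\big)\prod_{l\ne j}z_l$$
by $p/(i\Phi)$, and integrate in time and frequency. By \eqref{symb}, it suffices to prove
\begin{equation}\label{tri}
\mathcal T:=\int_{\sigma>\alpha}\frac{\lambda}{\mu\sigma}\,h_1(\xi_1)h_2(\xi_2)h_3(\xi_3)\lesssim|\ln\alpha|^{1/2}\|h\|\,\Gamma(u)
\end{equation}
when one of the $h_j$ is an arbitrary $h\ge0$ in $L^2$ and the other two equal $|\hat u|$. This bound also justifies the use of Fubini's theorem.

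By symmetry we restrict to $\mu=|\xi_1|$ and $\lambda=|\xi_2|$, so that $\lambda/2\le|\xi_3|\le\lambda$. For a positive weight $\varpi(\mu)$ and fixed $\xi_2$, polar coordinates give
$$\int_{|\xi_1|\le\lambda,\ \sigma>\alpha}\frac{d\xi_1}{\mu^2\sigma^2\varpi(\mu)^2}\lesssim|\ln\alpha|\,K(\lambda)^2,\qquad K(\lambda)^2=\int_0^\lambda\frac{d\mu}{\varpi(\mu)^2}.$$
Apply the Cauchy-Schwarz inequality in $(\xi_1,\xi_2)$, with the kernel and $h_2$ in one factor and $\varpi h_1h_3$ in the other. For $0\le s\le1$ we get
$$\mathcal T\lesssim|\ln\alpha|^{1/2}\,\|\varpi h_1\|\,\big\||\xi|^{1-s}Kh_2\big\|\,\big\||\xi|^sh_3\big\| .$$
If $h_1=h$, take $\varpi=1$ and $s=\frac34$, and use $\|u\|^2_{\dot H^{3/4}}\le\Gamma(u)$. Otherwise take $\varpi^2=\kappa+\mu^2/\kappa$ with $\kappa=\|\nabla u\|/\|u\|$. Then $K\lesssim1$ and $\|\varpi\hat u\|\lesssim\|u\|^{1/2}\|\nabla u\|^{1/2}$. Take $s=1$ if $h_2=h$, and $s=0$ if $h_3=h$. This proves \eqref{tri}.
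\end{proof}

\subsection{The growth inequality}
Use the partition of Section \ref{normal} at the scale $\ell=cX_0^{-1/2}$. The integrand of $I$ is gauge invariant. On $Q_k$ we may therefore work in the gauge of some $M_j$ with $\eta_j=1$ on $Q_k$. Let $u_k$ be the extension of $\chi_kU$ in this gauge, and let $f_k=\partial_tu_k-\D_0u_k$.

\medskip\noindent\textbf{The boundary term}

\smallskip
If $Q_k$ meets $\partial M$, the integrand of $I_0(u_k)$ is even in $x_3$. Indeed, the extension of $E$ is invariant under $\varrho^*$, while $\pi$ has a definite parity and appears twice. So the integral over the half space is $\frac12I_0(u_k)$, and no boundary term arises. Put $\gamma_k=\frac12$ for these $k$, and $\gamma_k=1$ for the others.

\medskip\noindent\textbf{The volume terms}

\smallskip
On $Q_k$ let
$$H_k=\ell\,|\partial U|+\big(\ell^{-1}+|A|+|\phi|\big)|U|+|V'(\phi)| ,$$
where $\partial$ denotes the coordinate derivatives. We have $|\partial U|\lesssim|\nabla^AU|+(1+|A|)|U|$. By \eqref{ell}, \eqref{sob} and \eqref{A6}, at each time in $[t_0,t_1]$,
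\begin{equation}\label{H}
\sum_k\|H_k\|_{L^2(Q_k)}^2\lesssim\ell^2X_0^2+\ell^{-2}+\sum_j\|U\|^2_{L^3(M_j)}+1\lesssim X_0 .
\end{equation}
By \eqref{metric}, the integrand of $I$ multiplied by $\chi_k^3$ differs from that of $I_0(u_k)$ by $O(|U|^2H_k)$. Hence
\begin{equation}\label{cmp}
\Big|I-\sum_k\gamma_kI_0(u_k)\Big|\lesssim\|U\|_{L^4}^2X_0^{1/2}\lesssim X_0^2 .
\end{equation}
Likewise \eqref{sys} and \eqref{metric} give $|f_k|\lesssim H_k$ and $|\nabla u_k|\lesssim\ell^{-1}H_k$ on $Q_k$. Therefore
$$\sum_k\|u_k\|^2\lesssim1,\qquad \sum_k\|\nabla u_k\|^2\lesssim X_0^2,\qquad \sup_k\|f_k\|\lesssim X_0^{1/2}.$$
H\"older's inequality then gives $\sum_k\Gamma(u_k)\lesssim X_0^{3/2}$.

\medskip\noindent\textbf{The sum over the cubes}

\smallskip
Apply Lemma \ref{flat} to each $u_k$ with $\alpha=1/X_0$, and sum. Together with \eqref{cmp} this gives
$$\Big|\int_{t_0}^{t_1}I\,dt\Big|\lesssim\ell X_0^2+\ell X_0^{3/2}+(\ln X_0)^{1/2}\big(X_0^{3/2}+\ell X_0^2\big).$$
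This is \eqref{goal}, and Proposition \ref{growth} is proved.

\section{Proof of the local theory (Proposition \ref{local})}

\noindent\textbf{The extended system}

\smallskip
We first solve \eqref{sys} with the eight components of $U$ as independent unknowns, and with $b_0,b_3,w_2,w_3$ initially zero. We have $\|P(a)U\|\lesssim\|a\|_{L^6}\|U\|^{1/2}\|U\|_{H^1}^{1/2}$. So $\D+P(a)$ is skew-adjoint with domain $\Hs$, and
\begin{equation}\label{coer}
\|U\|_{H^1}\lesssim\|(\D+P(a))U\|+(1+\|a\|_{L^6}^2)\|U\| .
\end{equation}
We use Kato's theorem \cite{Ka}. If skew-adjoint operators $L(t)$ have a common domain on which they are strongly $C^1$ in $t$, and if $F\in C^1_tL^2$, then $\partial_tU=L(t)U+F$ with data in the domain has a unique solution. It is $C^1$ in $L^2$ and continuous in the domain.

Replace the second equation of \eqref{sys} by $\partial_ta(t)=v(t-\varepsilon)$, where $v(t)=v(0)$ for $t\le0$. Kato's theorem solves this system on successive intervals of length $\varepsilon$. Taking difference quotients gives
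$$\|\partial_tU(t)\|\le\|\partial_tU(0)\|+\int_0^t\|P(\partial_ta)U\|+\|V''(\phi)\partial_t\phi\|\,dt'.$$
Let $K_0$ bound the norms of the data. As long as $\|U\|_{H^1}\le K$ and $tK\le1$, this estimate, the $L^2$ estimate and \eqref{coer} give $\|U(t)\|_{H^1}\le C(K_0)+C(K_0,K)t$. Choosing $K$ large, we obtain bounds independent of $\varepsilon$ on an interval $[0,\tau(K_0)]$. By local compactness, a subsequence converges to a solution of \eqref{sys} with $U\in L^\infty\Hs$ and $\partial_tU\in L^\infty L^2$.

For any such solution, the time difference quotients $U^\delta$ satisfy
$$\partial_tU^\delta=(\D+P(a))U^\delta+F^\delta,\qquad F^\delta\to P(v)U-V''(\phi)\pi\quad\text{in }L^1L^2 .$$
They converge in $L^2$ at almost every time. By skew-adjointness they therefore converge uniformly on $[0,\tau']$ for each $\tau'<\tau$. Thus $U\in C^1_tL^2$ and \eqref{dt} holds, and $U\in C_t\Hs$ by Lemma \ref{gaffney}. Pairing \eqref{sys} with $U$ gives conservation of energy.

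\medskip\noindent\textbf{The constraints}

\smallskip
Let $\beta=B-B_A$ and $\gamma=\psi-d_A\phi$. They vanish initially, and by \eqref{comp},
$$\partial_t\beta=-d_A^*b_3+J(\phi,w_2),\qquad \partial_t\gamma=-d_A^*w_2 .$$
Using \eqref{comp} and the first identity in \eqref{dd}, we find
\begin{multline*}
\frac12\frac d{dt}\big(\|\beta\|^2+\|\gamma\|^2+\|b_3\|^2+\|w_2\|^2+\|w_3\|^2\big)\\
=\la B_A,d_A^*b_3\ra+\la d_A\phi,d_A^*w_2\ra-\la B_A\phi,w_2\ra .
\end{multline*}
The 3-form $b_3$ lies in $H^1_0$, so the first term vanishes by the Bianchi identity. The other two cancel by \eqref{dd}. Hence these five fields vanish. In particular $|\phi|\in W^{1,6}\subset L^\infty$ and $\nabla\phi\in L^3$.

For a $\g$-valued function $\zeta\in H^1$ we have $\la\partial_tb_0,\zeta\ra=-\la E,d_A\zeta\ra+\la\pi,\zeta\phi\ra$, and $\zeta\phi\in\Hs$. Differentiate in time and use \eqref{comp} and \eqref{dd}. The terms $\la E,[E,\zeta]\ra$, $\la B,[B,\zeta]\ra$, $\la\pi,\zeta\pi\ra$, $\la\psi,\zeta\psi\ra$ and $\la V'(\phi),\zeta\phi\ra$ vanish by invariance. There remains
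$$\frac d{dt}\la\partial_tb_0,\zeta\ra=-\la d_Ab_0,d_A\zeta\ra-\la b_0\phi,\zeta\phi\ra .$$
The form on the right is symmetric and $C^1$ in time on $H^1$, and its negative is coercive modulo $L^2$. Weak solutions of such wave equations are unique \cite[Chapter 3, Theorem 8.1]{LM}. The constraint on the data gives $b_0(0)=\partial_tb_0(0)=0$, so $b_0=0$. We have thus constructed a strong solution of \eqref{ymh}.

\medskip\noindent\textbf{Uniqueness}

\smallskip
Let $\delta$ now denote the difference of two strong solutions with the same data, and let $D(t)=\sup_{[0,t]}\|\delta U\|$. Constants may depend on both solutions. By \eqref{sys},
$$\|\delta a\|\lesssim D,\qquad D(t)\lesssim\int_0^t\|\delta a\|_{L^3}+\|\delta a\|\,dt' .$$
The form $\delta a=\int_0^t\delta v$ belongs to $\Hs$, and
$$d\,\delta A=\delta B-\tfrac12\delta[A\wedge A],\qquad d\,\delta\phi=\delta\psi-\delta(A\phi),\qquad d^*\delta A=\int_0^t\delta(d^*E)\,dt'.$$
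By the constraint, $d^*E$ is bilinear in $a$ and $v$. Estimating all products in $L^6\times L^2$ gives $\|(1+\D)\delta a\|_{L^2+L^{3/2}}\lesssim D$. By Lemma \ref{gaffney} and interpolation, $(1-\D^2)^{-1/4}$ maps $L^2$ to $L^3$, and by duality it maps $L^{3/2}$ to $L^2$. Hence $(1+\D)^{-1}$ maps $L^2+L^{3/2}$ to $L^3$, and $\|\delta a\|_{L^3}\lesssim D$. Gronwall's inequality gives $D=0$.

\section{Proof of the asymptotics (Theorem \ref{asym})}

Here we use the multipliers $h(t,r)(\partial_t+\partial_r)$, with $r=|x|$, which generalize that of Morawetz \cite{Mo}. They measure the incoming energy, as in Shen's work on the scalar equation \cite{Shen}.

Identify $B$ with a vector field, and define
$$S=B\times E,\qquad T_{ij}=e\,\delta_{ij}-\la E_i,E_j\ra-\la B_i,B_j\ra ,$$
where the cross product uses the inner product of $\g$. The equations give $\partial_te+\dv S=0$ and $\partial_tS+\dv T=0$. Put
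$$m=\tfrac12(|E_r|^2+|B_r|^2),\qquad q=e-m-S_r\ge0 .$$
Then $\operatorname{tr}T=e$ and $T_{rr}=e-2m$. For a bounded Lipschitz weight $h$ that vanishes when $r\le R_0$, we deduce
\begin{align}
\frac d{dt}\int h\,(q+m)\,dx&=\int(h_t-h_r)\,q+\Big(h_t+h_r-\frac{2h}r\Big)m\,dx,\label{in}\\
\frac d{dt}\int h\,e\,dx&=\int(h_t+h_r)\,e-h_r\,(q+m)\,dx.\label{en}
\end{align}
Let $\chi(r)$ increase linearly from $0$ at $R_0$ to $1$ at $2R_0$, and be constant elsewhere. We use \eqref{in} with $h=\chi\tilde h$, where $0\le\tilde h\le4r^2/\rho(t)^2$. The terms containing $\chi'$ then add up to at most $CR_0\En/\rho^2$. Fix $R\ge4R_0$ and a large time $t_*$. The symbol $o(1)$ refers to $t_*\to\infty$.

\medskip\noindent\textbf{The incoming energy at time $t_*$}

\smallskip
For $0\le t\le t_*$, take $\rho=R+t_*-t$ and $\tilde h=\min\big(1,2r/(r+\rho)\big)^2$. Direct computation gives $\tilde h_t-\tilde h_r\le0$ and $\tilde h_t+\tilde h_r\le2\tilde h/r$. At $t=0$ the integral in \eqref{in} is $o(1)$ by dominated convergence. Since $\int\rho^{-2}dt\le1/R$, we get
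\begin{equation}\label{s1}
\int\chi\min(1,r/R)^2(q+m)(t_*)\,dx\le o(1)+CR_0\En/R .
\end{equation}

\medskip\noindent\textbf{The incoming energy at later times}

\smallskip
For $t\ge t_*$, take $\rho=R+t-t_*$ and $\tilde h=\min(1,r/\rho)^2$. Both $\tilde h_t-\tilde h_r$ and $\tilde h_t+\tilde h_r-2\tilde h/r$ are nonpositive, and they are at most $-2r^2/\rho^3$ for $r<\rho$. By \eqref{in} and \eqref{s1},
\begin{equation}\label{s2}
\int_{t_*}^\infty\int_{\rho/2<r<\rho}\frac{q+m}\rho\,dx\,dt\le o(1)+CR_0\En/R .
\end{equation}

\medskip\noindent\textbf{The outgoing energy}

\smallskip
Let $\frac12\le\theta<\theta'<1$, and keep the same $\rho$. Use \eqref{en} with $h=\eta(r/\rho)$, where $\eta$ increases from $0$ at $\theta'$ to $1$ at $1$ and is constant elsewhere. Then $h_t+h_r\ge0$, and \eqref{s2} controls the last term of \eqref{en}. For large $t$ we have $\theta'\rho>\theta t$. Hence
$$\int_{r>R}e(t_*)\,dx\le L_\theta+o(1)+C_\theta R_0\En/R,\qquad L_\theta=\liminf_{t\to\infty}\int_{r>\theta t}e(t)\,dx .$$
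Since $R$ is arbitrary, $L_\theta$ is in fact a limit. Subtracting it gives
$$\limsup_{t\to\infty}\int_{R<r<\theta t}e\,dx\le C_\theta R_0\En/R .$$
Letting $R\to\infty$ shows that the energy between any two cones $r=\theta_1t$ and $r=\theta_2t$, with $0<\theta_1<\theta_2<1$, tends to zero. So the limit does not depend on $\theta$, and the constant $C_{1/2}$ serves for every $\theta$. Theorem \ref{asym} is proved.

\end{document}
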